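\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar\tau}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fl}{\mathsf f}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Hydrodynamic Limit and of the Clausius Inequality
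for an Isothermal Chain under Boundary Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords:} hydrodynamic limit, p-system, boundary conditions, Clausius
inequality, compensated compactness, Stein kernel.

{\bf AMS Mathematics Subject Classification:} 82C22, 60K35, 35L50

\begin{abstract}
Marchesani and Olla studied an anharmonic chain that is pinned at one end, pulled
at the other, and coupled to conservative heat baths. Their theorem says that,
under hyperbolic scaling, the empirical profiles concentrate on weak solutions of
the p-system which satisfy the boundary conditions and the Clausius inequality,
shocks being allowed. We give a short, self-contained proof. A single integration
by parts replaces the logarithmic Sobolev inequality, the comparison of ensembles
and all the block estimates. After subtraction of an Ornstein--Uhlenbeck process,
the mollified profile solves the p-system path by path, up to a small error in the
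flux, so that only deterministic compensated compactness is needed. The Young
measure is reduced directly, by a sign argument.
\end{abstract}

\section{Introduction}

Deriving a hyperbolic system from a particle dynamics beyond the first shock
requires strong compactness of profiles on which there are only integral bounds.
We consider this problem for the p-system
\begin{equation}\label{eq:psys}
\partial_t r=\partial_x p,\qquad \partial_t p=\partial_x\tau(r),\qquad
p(t,0)=0,\qquad \tau(r(t,1))=\tb(t),
\end{equation}
which describes an isothermal elastic bar $[0,1]$, fixed on the left and pulled on
the right by a force $\tb(t)$.

Fritz \cite{Fritz} derived the equations in infinite volume from a chain of
oscillators with strong conservative noise, by a stochastic form of compensated
compactness (see also \cite{FT}). Marchesani and Olla treated the finite chain,
first in the bulk \cite{MO18}, and then in \cite{MO} with the boundary conditions
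and the Clausius inequality. We know of no other proof of the latter result. The
argument in \cite{MO} rests on a series of block estimates, for which a logarithmic
Sobolev inequality and a comparison of ensembles are used, and on separate
estimates at the boundary. The Lax entropy production is expanded by It\^o's
formula into six terms, each of which is split further. Stochastic versions of the
Murat and div-curl lemmas then lead to Tartar's relation, and the Young measure is
reduced by quoting a theorem of Shearer \cite{Shearer}.

The present article keeps Fritz's general plan, in which entropy dissipation feeds
compensated compactness, but needs none of the steps just listed. The
simplifications are the following.
\begin{itemize}
\item There is one microscopic estimate, Proposition \ref{prop:block}. Each block
quantity to be controlled is, up to a small error, the divergence of an explicit
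vector field that respects the conservation laws. One integration by parts bounds
it by the Dirichlet form.
\item The noise is absorbed into the current, and the profile is mollified on the
viscous scale. The Lax entropy production is then given by the ordinary chain rule
and has two terms, see \eqref{eq:production}. The boundary conditions come from an
exact identity.
\item Entropies normalised at $r=\pm\infty$ have a sign on a whole half-plane. This
reduces the Young measure in about a page, with no asymptotic expansion.
\end{itemize}

Several ingredients are borrowed. The entropy bounds of Section \ref{sec:bounds},
and the idea of deducing the Clausius inequality from the variational formula for
the entropy, are those of \cite{MO}. Integration by parts is used there for
differences of block averages of $V'$ and $p$. We extend it to the nonlinear
one-block estimate by means of the Stein kernel, for which see \cite{LNP,Saumard}.
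Subtracting a stochastic convolution is a standard device for additive noise
\cite{DPZ}. The reduction of Young measures for \eqref{eq:psys} is due to DiPerna
\cite{DiPerna} for bounded sequences; for further results, including unbounded
sequences, see \cite{Lin,Shearer,Gripenberg}. Entropies supported in half-planes,
and the collinearity argument we use, go back to Serre \cite{Serre} and appear in
\cite{Shearer,PT}. Their positivity near the edge of the support is well known,
see for instance \cite[Section 2]{Talamini}. We claim no priority for this
deterministic step, and prove it so that the argument is complete. Apart from basic
probability, we quote only the entropy balance for non-degenerate diffusions and
the three classical facts stated in Section \ref{sec:reduction}.

\section{The Model and the Main Theorem}

Fix $\beta>0$, $T>0$, $\tb\in C^1([0,T])$ and a potential $V\in C^2(\R)$ with
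\[
0<c_1\le V''\le c_2 .
\]
The one-site Gibbs measure with tension $\theta$ and mean momentum $\bar p$ is
\[
\lambda_{\theta,\bar p}(dr,dp)=\sqrt{\tfrac{\beta}{2\pi}}\,
e^{-\frac\beta2(p-\bar p)^2-\beta V(r)+\beta\theta r-G(\theta)}\,dr\,dp,
\qquad G(\theta)=\log\int e^{-\beta V(r)+\beta\theta r}dr .
\]
Under this measure $r$ has mean $\ell(\theta)=\beta^{-1}G'(\theta)$, and
$\ell'(\theta)=\beta\operatorname{Var}(r)$. Integration by parts shows that $V'(r)$
has mean $\theta$ and that $\beta\operatorname{Cov}(r,V'(r))=1$. Since this
covariance lies between $c_1\operatorname{Var}(r)$ and $c_2\operatorname{Var}(r)$,
we get $c_2^{-1}\le\ell'\le c_1^{-1}$. The free energy is
$F(m)=\sup_\theta\{\theta m-\beta^{-1}G(\theta)\}$, and the tension $\tau=F'$ is
the inverse function of $\ell$. It is smooth, and
\begin{equation}\label{eq:tau}
c_1\le\tau'\le c_2,\qquad
|V'(m)-\tau(m)|\le c_2\int|r-m|\,d\lambda_{\tau(m),0}\le c_2(\beta c_1)^{-1/2}.
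\end{equation}
As in \cite{MO}, we assume that $\tau''>0$.

The state of the chain is $u_i=(r_i,p_i)\in\R^2$, $1\le i\le N$, where $r_i$ is the
stretch of the $i$-th spring and $p_i$ the momentum of the $i$-th particle. The
strength $\sigma=\sigma(N)>0$ of the heat baths satisfies
\begin{equation}\label{eq:sigma}
\eps:=\sigma/N\to0,\qquad \sup_N N/\sigma^2<\infty .
\end{equation}
The second condition reads $1/\sigma\le C\eps$. We take $N$ so large that
$\sigma\ge3$ and $\eps<1/4$. Write $V_i'=V'(r_i)$ for $1\le i\le N$, and set
$p_0=0$, $V'_0=V'_1$, $p_{N+1}=p_N$, $V'_{N+1}=\tb(t)$. In terms of the currents
\[
J_i=\big(p_i+\sigma(V'_{i+1}-V'_i),\ V'_{i+1}+\sigma(p_{i+1}-p_i)\big),
\qquad 0\le i\le N,
\]
the dynamics of \cite{MO} is
\begin{equation}\label{eq:SDE}
du_i=N(J_i-J_{i-1})\,dt+\sqrt{2\sigma N/\beta}\,(dB_i-dB_{i-1}),\qquad 1\le i\le N .
\end{equation}
Here $B_i=(B_i^r,B_i^p)$, with $B^r_0=B^p_N=0$, and the remaining components are
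independent standard Brownian motions.

Let $\lambda_t^N=\lambda_{\tb(t),0}^{\otimes N}$. The generator of \eqref{eq:SDE}
is $NL_t-N\sigma\beta^{-1}\sum_D D^*D$. The Hamiltonian vector field $L_t$ preserves
$\lambda^N_t$, adjoints are taken in $L^2(\lambda_t^N)$, and $D$ ranges over
\[
\partial_{p_1},\qquad \partial_{r_N},\qquad
D_i=\partial_{p_{i+1}}-\partial_{p_i},\qquad
\tilde D_i=\partial_{r_{i+1}}-\partial_{r_i}\qquad(1\le i<N).
\]
Let $f_t$ be the density of the law at time $t$ with respect to $\lambda^N_t$, and
let $H_N(t)=\int f_t\log f_t\,d\lambda_t^N$. Put $Q_T=[0,T]\times[0,1]$ and
$\fl(r,p)=(p,\tau(r))$.

\begin{defn}\label{def:weak}
A function $u=(r,p)\in L^2(Q_T)^2$ is a weak solution of \eqref{eq:psys} with datum
$u^0=(r^0,p^0)\in L^2(0,1)^2$ if
\begin{equation}\label{eq:weak}
\int_0^1\Phi(0,x)\cdot u^0\,dx
+\int_{Q_T}\big(u\cdot\partial_t\Phi-\fl(u)\cdot\partial_x\Phi\big)\,dx\,dt
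+\int_0^T\psi(t,1)\tb(t)\,dt=0
\end{equation}
for all $\Phi=(\varphi,\psi)\in C^1(Q_T)^2$ with $\varphi(t,1)=\psi(t,0)=0$ and
$\Phi(T,\cdot)=0$.
\end{defn}

Consider the empirical measures
\[
\zeta_N=\frac1N\sum_{i=1}^Nu_i(t)\,\delta_{i/N}(dx)\,dt,\qquad
\pi_N=\frac1N\sum_{i=1}^Nu_i(0)\,\delta_{i/N}(dx).
\]
Their joint law $\Q_N$ lives on $\mathcal M(Q_T)^2\times\mathcal M([0,1])^2$, where
signed measures carry the weak topology given by continuous test functions. We say
that the chain starts from \emph{local equilibrium} with profile $u^0\in L^2(0,1)^2$
if its initial law is $\bigotimes_i\lambda_{\tau(r^0_{N,i}),\,p^0_{N,i}}$, where
the step functions with values $u^0_{N,i}=(r^0_{N,i},p^0_{N,i})$ on
$(\frac{i-1}N,\frac iN]$ converge to $u^0$ in $L^2$.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $H_N(0)\le CN$. Then $(\Q_N)$ is relatively compact, and every limit
point $\Q$ has the following properties.
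\begin{itemize}
\item[(i)] Almost surely $(\zeta,\pi)=(u\,dx\,dt,\,u^0dx)$, where $u$ is a weak
solution of \eqref{eq:psys} with datum $u^0$.
\item[(ii)] Almost surely $u\in L^\infty(0,T;L^2(0,1))$.
\item[(iii)] If the chain starts from local equilibrium, then $u^0$ is the given
profile, and
\begin{equation}\label{eq:clausius}
\E^\Q\int_0^1\big[\cF(u(t,x))-\cF(u^0(x))\big]dx\le\E^\Q\,W(t)
\end{equation}
holds for almost every $t$, and also after integration over $[0,T]$. Here
$\cF(r,p)=p^2/2+F(r)$, and the work is
\[
W(t)=\tb(t)\int_0^1r(t,x)\,dx-\tb(0)\int_0^1r^0(x)\,dx
-\int_0^t\tb'(s)\int_0^1r(s,x)\,dx\,ds .
\]
\end{itemize}
\end{theorem}

\begin{oss}
This contains the main theorem of \cite{MO}. Three conventions that are implicit
there have been written out: test functions vanish at time $T$, since
\eqref{eq:weak} has no terminal term; the datum is the limit of $\pi_N$; and the
values $u^0_{N,i}$, which in \cite{MO} are $u^0(i/N)$, approximate $u^0$, as they do
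for any Riemann integrable profile. The exponential convergence of $V''$ at
$\pm\infty$ assumed in \cite{MO} is not needed, and $N/\sigma^2$ need not tend to
zero.
\end{oss}

\section{Bounds on Entropy, Energy and Dirichlet Form}\label{sec:bounds}

Set $\cD_N(t)=\sum_D\int(D\log f_t)^2f_t\,d\lambda^N_t$ and
$\cE_N(t)=\frac1N\sum_i|u_i(t)|^2$. Constants $C$ never depend on $N$ or on
$t\in[0,T]$.

\begin{prop}\label{prop:entropy}
We have
\begin{equation}\label{eq:balance}
H_N(t)+\frac{N\sigma}\beta\int_0^t\cD_N\,ds\le H_N(0)
-\beta\int_0^t\tb'(s)\,\E\sum_i\big[r_i(s)-\ell(\tb(s))\big]\,ds,
\end{equation}
and consequently
\begin{equation}\label{eq:apriori}
H_N(t)\le CN,\qquad \E\,\cE_N(t)\le C,\qquad \int_0^T\cD_N\,dt\le C/\sigma .
\end{equation}
\end{prop}

\begin{proof}
Recall the entropy inequality
\begin{equation}\label{eq:entineq}
\int A\,f_t\,d\lambda^N_t\le H_N(t)+\log\int e^A\,d\lambda^N_t .
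\end{equation}
With $A=\delta\sum_i|u_i|^2$ and a small fixed $\delta>0$, it gives
$\E\,\cE_N(t)\le C(1+H_N(t)/N)$.

For fixed $N$, \eqref{eq:SDE} has a Lipschitz drift and a constant invertible
diffusion matrix, and its initial law has finite entropy and second moment. For
such a diffusion the Fisher information is integrable in time and the usual entropy
balance holds (cf.\ \cite{Follmer} and \cite[Section 7.4]{BKRS}). In this balance
$L_t$ contributes nothing, the symmetric part contributes
$-N\sigma\beta^{-1}\cD_N$, and the reference measure contributes
$-\E\,\partial_t\log\lambda^N_t=-\beta\tb'\,\E\sum_i[r_i-\ell(\tb)]$. This is
\eqref{eq:balance}. Its last integrand is at most $C(N+H_N(s))$ in absolute value,
so Gronwall's lemma gives \eqref{eq:apriori}.
\end{proof}

\section{The Hydrodynamic Limit}

\subsection{Microscopic conservation laws}

We first move the noise into the current. For $0\le i\le N$ let
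\[
\xi_i(t)=\sqrt{\frac2{\beta\eps}}\int_0^te^{-(t-s)/\eps}\,dB_i(s),
\qquad\text{so that}\qquad
\sqrt{2\sigma N/\beta}\,dB_i=\sigma\,d\xi_i+N\xi_i\,dt .
\]
The $\xi_i$ are centred and mutually independent, with $\E|\xi_i(t)|^2\le2/\beta$
and $\xi_i(0)=0$. Put
\[
v_i=u_i-\sigma(\xi_i-\xi_{i-1}),\qquad K_i=J_i+\xi_i .
\]
Outside a null set, which we discard, \eqref{eq:SDE} says that $v_i$ is $C^1$ in
time and $\dot v_i=N(K_i-K_{i-1})$.

Let $v(t,\cdot)$ equal $v_i$ on $(\frac{i-1}N,\frac iN]$ and $0$ outside $(0,1]$.
Let $K(t,\cdot)$ interpolate linearly the values $K_i$ at the points $i/N$, and
extend it by $K_0$ to the left and by $K_N$ to the right. Then
\begin{equation}\label{eq:micro}
\partial_tv=\partial_xK\quad\text{on }[0,T]\times\R,\qquad
K^r_0=0,\qquad K^p_N=\tb(t).
\end{equation}

\subsection{The mesoscopic equation}

Fix a probability density $\kappa\in C_c^\infty(-1,1)$ and let
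$\kappa_\eps=\eps^{-1}\kappa(\cdot/\eps)$. With convolutions in $x$, define
\[
U=\kappa_\eps*v,\qquad \cJ=\kappa_\eps*K,\qquad R=\cJ-\fl(U).
\]
The field $U$ is $C^1$, and it solves in the classical sense
\begin{equation}\label{eq:meso}
\partial_tU=\partial_x\cJ=\partial_x\fl(U)+\partial_xR .
\end{equation}
The two convolutions are averages with coefficients
\[
k_i(x)=\int_{(i-1)/N}^{i/N}\kappa_\eps(x-y)\,dy,\qquad
\tilde k_i(x)=\int\kappa_\eps(x-y)\,(1-|Ny-i|)_+\,dy,\qquad i\in\Z .
\]
Let $\hat u=(\hat r,\hat p)=\sum_{i=1}^Nk_iu_i$. Then $U(0)=\hat u(0)$ and
$\|\hat u(t)\|^2_{L^2(\R)}\le\cE_N(t)$. Let $I_N=(2\eps,1-2\eps)$.

\begin{prop}\label{prop:meso}
We have
\[
\sup_{t\le T}\E\|U(t)-\hat u(t)\|^2_{L^2(\R)}\le C\eps,\qquad
\E\int_0^T\!\!\int_{I_N}\big(|R|^2+\eps^2|\partial_xU|^2\big)\,dx\,dt\le C\eps .
\]
\end{prop}

\begin{proof}
Let $\Lambda(x)=\{i\in\Z:|i-Nx|\le\sigma+2\}$. By \emph{weights} we mean
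deterministic numbers $\alpha_i(x)$ that vanish outside $\Lambda(x)$ and satisfy
$|\alpha_i|\le C/\sigma$. We have $\sum_{i\in\Z}k_i=1$, $k_{i+1}(x)=k_i(x-1/N)$ and
$|\partial_x^jk_i|\le C\eps^{-j}/\sigma$ for $j\le2$, and the same holds for
$\tilde k_i$. Hence $k_i$, $\tilde k_i$, $\tilde k_{i-1}$ are weights of sum one,
while
\[
\eps k_i',\qquad \sigma(k_{i+1}-k_i),\qquad \eps\sigma(k'_{i+1}-k'_i),\qquad
d_i:=\sigma(\tilde k_{i-1}-\tilde k_i)
\]
are weights of sum zero. For any weights, independence gives
\begin{equation}\label{eq:noise}
\E\Big|\sum_i\alpha_i\xi_i\Big|^2\le C/\sigma\le C\eps .
\end{equation}
Summation by parts yields
\begin{equation}\label{eq:diff}
U-\hat u=\sum_{i=1}^{N-1}\sigma(k_{i+1}-k_i)\xi_i+\sigma k_1\xi_0-\sigma k_N\xi_N .
\end{equation}
The last two terms have bounded variance and are supported in a set of length
$O(\eps)$ disjoint from $I_N$. With \eqref{eq:noise}, this proves the first bound.

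Call a field $Y$ \emph{small} if $\E\int_0^T\int_{I_N}|Y|^2\le C\eps$. By
\eqref{eq:noise} and \eqref{eq:diff}, $U-\hat u$ and $\eps\partial_x(U-\hat u)$ are
small. For $x\in I_N$ we have $\Lambda(x)\subset\{1,\dots,N\}$, and by Proposition
\ref{prop:block} each of
\begin{equation}\label{eq:three}
\sum_i\alpha_i(r_i-\hat r),\qquad \sum_i\alpha_i(p_i-\hat p),\qquad
\sum_i\alpha_i\big(V_i'-\tau(\hat r)\big)
\end{equation}
has second moment at most $C(1/\sigma+\sigma\cD_{\Lambda(x)}(t))$. Here
$\cD_\Lambda$ is the part of $\cD_N$ carried by the bonds inside $\Lambda$. A given
bond lies in $\Lambda(x)$ for $x$ in a set of length $O(\eps)$, so
$\int_0^T\int_{I_N}\cD_{\Lambda(x)}\le C\eps/\sigma$ by \eqref{eq:apriori}. Thus
the fields \eqref{eq:three} are small. Therefore so are
\begin{align*}
\eps\partial_x\hat u&=\sum\eps k_i'\,(u_i-\hat u),\\
\cJ^r-\hat p&=\sum\tilde k_i(p_i-\hat p)+\sum d_i\big(V'_i-\tau(\hat r)\big)
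+\sum\tilde k_i\xi^r_i,\\
\cJ^p-\tau(\hat r)&=\sum\tilde k_{i-1}\big(V'_i-\tau(\hat r)\big)
+\sum d_i(p_i-\hat p)+\sum\tilde k_i\xi^p_i .
\end{align*}
Since $\fl$ is Lipschitz, it follows that $R$ and $\eps\partial_xU$ are small.
\end{proof}

\subsection{Good sequences and weak convergence}

By Propositions \ref{prop:entropy} and \ref{prop:meso}, the random variable
\begin{align*}
\Gamma_N={}&\cE_N(0)+\|U(T)\|^2_{L^2(\R)}
+\int_0^T\Big(\cE_N+\eps^{-1}\|U-\hat u\|^2_{L^2(\R)}\Big)dt\\
&+\int_0^T\!\!\int_{I_N}\Big(\eps^{-1}|R|^2+\eps|\partial_xU|^2\Big)dx\,dt
\end{align*}
satisfies $\E\,\Gamma_N\le C$. A \emph{good sequence} consists of sizes
$N_n\to\infty$ and sample points $\omega_n$ such that $\Gamma_{N_n}(\omega_n)$ is
bounded and $(\zeta_{N_n},\pi_{N_n})(\omega_n)$ converges.

\begin{lem}\label{lem:good}
The sequence $(\Q_N)$ is relatively compact. Under any limit point, $(\zeta,\pi)$
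is almost surely the limit of a good sequence.
\end{lem}

\begin{proof}
Let $A_{n,M}$ be the closure of
$\{(\zeta_N,\pi_N)(\omega):N\ge n,\ \Gamma_N(\omega)\le M\}$. For fixed $M$ these
sets decrease with $n$ and lie in a closed total variation ball, which is compact
and metrisable. Markov's inequality gives $\Q_N(A_{n,M})\ge1-C/M$ for $N\ge n$.
Relative compactness follows by Prokhorov's theorem, and the portmanteau theorem
gives $\Q(\bigcap_nA_{n,M})\ge1-C/M$. Every point of this intersection is the limit
of a good sequence. Now let $M\to\infty$.
\end{proof}

Parts (i) and (ii) of the theorem are thereby reduced to deterministic statements.
We fix a good sequence, drop its index, and pass to subsequences freely. Along it,
$U$ and $U(0)$ are bounded in $L^2$, and $U-\hat u\to0$ in $L^2$. By uniform
continuity of test functions, $\hat u\,dx\,dt$ and $\hat u(0)\,dx$ have the same
limits as $\zeta_N$ and $\pi_N$. So these limits have $L^2$ densities $u$ and
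$u^0$. Extending them by zero, we have
\begin{equation}\label{eq:weakconv}
U\rightharpoonup u\ \text{ in }L^2([0,T]\times\R),\qquad
U(0)\rightharpoonup u^0\ \text{ in }L^2(\R).
\end{equation}
The following is proved in Section \ref{sec:reduction}.

\begin{prop}\label{prop:strong}
Along a subsequence, $U\to u$ in $L^1(Q_T)$ and almost everywhere.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\Phi$ be as in Definition \ref{def:weak}. Suppose first that
$\partial_x\Phi=0$ near $x=0$ and $x=1$, and extend $\Phi$ to $x\in\R$ by its
boundary values. Far to the left $\cJ=K_0$, and far to the right $\cJ=K_N$. Hence
\eqref{eq:micro} and \eqref{eq:meso} give the exact identity
\[
\int_\R\Phi(0)\cdot U(0)\,dx+\int_0^T\!\!\int_\R
\big(U\cdot\partial_t\Phi-(\fl(U)+R)\cdot\partial_x\Phi\big)\,dx\,dt
+\int_0^T\psi(t,1)\tb\,dt=0 .
\]
On the support of $\partial_x\Phi$ we have $R\to0$ in $L^2$ and $\fl(U)\to\fl(u)$
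in $L^1$. With \eqref{eq:weakconv}, this gives \eqref{eq:weak}.

For general $\Phi$, apply this to $\Phi(t,\vartheta_j(x))$, where
$\vartheta_j:[0,1]\to[0,1]$ is smooth, equals $0$ near $0$ and $1$ near $1$, and
$\vartheta_j'\to1$ boundedly and pointwise in $(0,1)$. Dominated convergence
concludes the proof.
\end{proof}

\subsection{Reduction of the Young measure}\label{sec:reduction}

We use three classical facts \cite{Ball,Evans,Tartar}. Local spaces refer to the
interior of $Q_T$, and $(\eta,q)\wedge(\eta',q')=\eta q'-\eta'q$.
\begin{itemize}
\item \emph{Young measures.} A bounded sequence $U_n$ in $L^2(Q_T)^2$ has a
subsequence, and probability measures $\nu_{t,x}$ on $\R^2$, such that
$g(U_n)\to\int g\,d\nu_{t,x}$ weakly$^*$ for every bounded continuous $g$. If
almost every $\nu_{t,x}$ is a point mass, the subsequence converges in $L^1$.
\item \emph{Murat's lemma.} If a bounded sequence in $W^{-1,\infty}$ is the sum of a
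precompact sequence in $H^{-1}_{loc}$ and a bounded sequence in $L^1_{loc}$, then it
is precompact in $H^{-1}_{loc}$.
\item \emph{Div-curl lemma.} If $P_n\rightharpoonup P$ and $P'_n\rightharpoonup P'$
in $L^2(Q_T)^2$, and the $(t,x)$-divergences of both sequences are precompact in
$H^{-1}_{loc}$, then $P_n\wedge P_n'\to P\wedge P'$ in distributions.
\end{itemize}

An \emph{entropy pair} is a function $P=(\eta,q)$ of $(r,p)$ with $q_p=-\eta_r$ and
$q_r=-\tau'\eta_p$. If $\eta\in C^2$, then \eqref{eq:meso} and the chain rule give
\begin{equation}\label{eq:production}
\partial_t\eta(U)+\partial_xq(U)=\partial_x\big(\nabla\eta(U)\cdot R\big)
-R\cdot\nabla^2\eta(U)\,\partial_xU .
\end{equation}
Suppose that $\eta,q,\nabla\eta,\nabla^2\eta$ are bounded. Since $\Gamma_N$ is
bounded, the first term on the right tends to zero in $H^{-1}_{loc}$ and the second
is bounded in $L^1_{loc}$. By the two lemmas, any two such pairs satisfy Tartar's
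relation
\begin{equation}\label{eq:tartar}
\av{P\wedge P'}=\av P\wedge\av{P'}
\end{equation}
for almost every $(t,x)$. Here $\av\cdot$ is the mean under the Young measure
$\nu_{t,x}$ of $U$.

We now construct the pairs to be used. Put
\[
c=\sqrt{\tau'},\qquad\gamma=\frac{c'}{2c},\qquad Z(r)=\int_0^rc,\qquad
w=p-Z(r),\qquad z=p+Z(r).
\]
Then $\gamma>0$ because $\tau''>0$, and $\int_\R\gamma\le\frac14\log(c_2/c_1)$ by
\eqref{eq:tau}. Write
\[
\eta=c^{-1/2}(a+b),\qquad q=c^{1/2}(a-b),\qquad\text{so that}\qquad
P\wedge P'=2(a'b-ab').
\]
The entropy equations become $a_r+ca_p=\gamma b$ and $b_r-cb_p=\gamma a$. Given
$g\in C_c^\infty(\R)$ and a sign $\pm$, we integrate them along characteristics
from $r=\pm\infty$:
\begin{equation}\label{eq:volterra}
\begin{aligned}
a(r,p)&=g(w)+\int_{\pm\infty}^r\gamma(s)\,b\big(s,w+Z(s)\big)\,ds,\\
b(r,p)&=\int_{\pm\infty}^r\gamma(s)\,a\big(s,z-Z(s)\big)\,ds .
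\end{aligned}
\end{equation}
This Volterra system is solved by its Neumann series, whose $n$-th term is bounded
by $\|g\|_\infty(\int\gamma)^n/n!$. Call the resulting pair $P^\pm[g]$.
Differentiation in $p$ replaces $g$ by $g'$, so all $p$-derivatives of $\eta$ and
$q$ are bounded and continuous. By \eqref{eq:volterra}, $a$ and $b$ are then $C^1$
and solve the differential equations. Since $\eta_r=-q_p$, $\eta_{rp}=-q_{pp}$ and
$\eta_{rr}=\tau'\eta_{pp}$, also $\nabla\eta$ and $\nabla^2\eta$ are bounded and
continuous.

Thus \eqref{eq:tartar} applies to the pairs $P^\pm[g]$ and to their mirror images
$(\eta(r,-p),-q(r,-p))$, which are again entropy pairs. The map $g\mapsto P^\pm[g]$
is continuous in the uniform norm, in which $C_c^\infty(\R)$ is separable. So one
null set of points $(t,x)$ serves for all these pairs, and Proposition
\ref{prop:strong} follows from the next lemma.

\begin{lem}
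A probability measure $\nu$ on $\R^2$ that satisfies \eqref{eq:tartar} for all the
pairs $P^\pm[g]$ and their mirror images is a point mass.
\end{lem}

\begin{proof}
If $g\ge0$, the series shows that $a\ge g(w)$, with $b\ge0$ for the sign $-$ and
$b\le0$ for the sign $+$. Consider the $w$-coordinate of the running point in
\eqref{eq:volterra}. In the first integral it is constant. In the second it equals
$w+2(Z(r)-Z(s))$, which sweeps $(w,\infty)$ for the sign $-$ and $(-\infty,w)$ for
the sign $+$. Since $\gamma>0$, we obtain three pairs for each $y\in\R$.
\begin{itemize}
\item Let $P^-_y=P^-[g]$, where $g\ge0$ and $\{g>0\}=(y-1,y)$. It vanishes on
$\{w\ge y\}$. On $\{w<y\}$ it has $a>0$ and $b>0$, hence $\eta>0$.
\item Let $P^+_y=P^+[g]$, where $g\ge0$ and $\{g>0\}=(y,y+1)$. It vanishes on
$\{w\le y\}$. On $\{w>y\}$ it has $a>0>b$, hence $q>0$.
\item Let $P_y^0$ be given by $a=1_{\{w=y\}}$ and $b=0$. If $g(0)=1$, it is the
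bounded pointwise limit of $P^+[g(n(\cdot-y))]$, because every term of the series
that contains an integral tends to zero by dominated convergence. So
\eqref{eq:tartar} extends to $P_y^0$.
\end{itemize}
In particular, $P^-_{y'}\wedge P^+_y$ is positive on $\{y<w<y'\}$ and zero
elsewhere.

Let $w_-$ and $w_+$ be the essential infimum and supremum of $w$ under $\nu$,
possibly infinite, and suppose that $w_-<w_+$. For $y\in(w_-,w_+)$ the vectors
$\av{P_y^\pm}\in\R^2$ are nonzero. By \eqref{eq:tartar}, two pairs that are never
simultaneously nonzero have parallel means. Hence, for $w_-<y<y'<w_+$,
\[
\av{P^+_y}\parallel\av{P^-_y}\parallel\av{P^+_{y'}}\parallel\av{P^-_{y'}} .
\]
So $\av{P^-_{y'}\wedge P^+_y}=0$, that is, $\nu(y<w<y')=0$. It follows that
$\nu(w_-<w<w_+)=0$. Therefore $w_+$ is finite and $\nu(w=w_+)>0$.

In the same way $\av{P^0_{w_+}}\parallel\av{P_y^-}\parallel\av{P^+_y}$, which gives
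$\av{P^0_{w_+}\wedge P^+_y}=0$. But this integrand is positive on $\{w=w_+\}$ and
zero elsewhere, a contradiction. Thus $w$ is $\nu$-almost surely constant. The
mirror images give the same for $z$, and $(w,z)$ determines $(r,p)$.
\end{proof}

\section{Energy Bound and Clausius Inequality}

To bound the energy uniformly in time we must control its flux near the boundary.
We do so with the entropy $-rp$. This is the classical multiplier argument for
boundary traces of the wave equation \cite{LLT}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We work along a good sequence, and constants may depend on the bound on $\Gamma_N$.
Let $(\eta,q)$ be an entropy pair with $\nabla^2\eta$ bounded, and let
$\chi\in C^1_c(0,1)$. By \eqref{eq:production}, for large $N$ and all $t\le T$,
\begin{equation}\label{eq:local}
\Big|\int\chi\,\big[\eta(U(t))-\eta(U(0))\big]dx
-\int_0^t\!\!\int\chi'q(U)\,dx\,ds\Big|
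\le C\|\chi\|_\infty+C\sqrt\eps\,\|\chi'\|_\infty .
\end{equation}
Call $\chi$ a cutoff if $0\le\chi\le1$ and $\int|\chi'|=2$, and fix one cutoff
$\chi_0$. For any cutoff $\chi$, the function $\int_0^x(|\chi'|-|\chi_0'|)$ lies in
$C_c^1(0,1)$ and is bounded by $2$. Use it as the test function in
\eqref{eq:local}, with $t=T$ and the pair
\[
\eta=-rp,\qquad q=\frac{p^2}2+\int_0^rs\,\tau'(s)\,ds .
\]
This $q$ is comparable to $r^2+p^2$, and $U$, $U(0)$, $U(T)$ are bounded in $L^2$.
Hence
\[
\limsup\int_{Q_T}|\chi'|\,|U|^2\,dx\,dt\le C,
\]
with $C$ independent of $\chi$. Now \eqref{eq:local}, for $\chi$ itself and the
pair $(\cF,-p\tau(r))$, gives $\limsup\,\sup_t\int\chi\,\cF(U(t))\,dx\le C$. Since
$|U|^2\le C(\cF(U)+C)$, Proposition \ref{prop:strong} and Fatou's lemma yield
$\int\chi|u(t)|^2dx\le C$ for almost every $t$. Let $\chi\uparrow1$ along a
sequence of cutoffs.
\end{proof}

We turn to the Clausius inequality. The density of $\lambda_{\theta,\bar p}$ with
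respect to $\lambda_{\tb(t),0}$ is $e^{\beta\phi_t}$, where
\[
\phi_t(\theta,\bar p\,;r,p)=(\theta-\tb(t))\,r+\bar p\,p-\frac{\bar p^2}2
-\frac{G(\theta)-G(\tb(t))}\beta .
\]
The maximum of $\phi_t$ over $(\theta,\bar p)$ is attained at $(\tau(r),p)$ and
equals
\[
\cI_t(r,p)=\cF(r,p)-\tb(t)\,r+\beta^{-1}G(\tb(t)).
\]
Since $u$ may be random, so may the maximiser. We handle this by the usual device
of a maximum over finitely many test functions (cf.\ \cite[Chapter 5]{KL}). Limits
below are taken along a subsequence with $\Q_N\to\Q$.

\begin{lem}\label{lem:lower}
For every continuous $\chi\ge0$ on $[0,T]$,
\[
\E^\Q\int_{Q_T}\chi(t)\,\cI_t(u)\,dx\,dt
\le\liminf\int_0^T\chi(t)\,\frac{H_N(t)}{\beta N}\,dt .
\]
\end{lem}

\begin{proof}
Let $g_1=(\tb,0),g_2,g_3,\dots$ be dense in $C(Q_T)^2$, and set
\[
A_j(t)=\frac1N\sum_i\phi_t\big(g_j(t,i/N);u_i(t)\big).
\]
Each $e^{\beta NA_j}$ has integral one under $\lambda_t^N$, so \eqref{eq:entineq}
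gives $\beta N\,\E\max_{j\le n}A_j(t)\le H_N(t)+\log n$. Up to a deterministic error
that tends to zero, $\int\chi A_j\,dt$ is a fixed continuous affine function of
$\zeta_N$. The maximum of these functions is nonnegative, because $A_1=0$.
Convergence in law therefore gives
\[
\E^\Q\max_{j\le n}\int_{Q_T}\chi\,\phi_t(g_j;u)\,dx\,dt
\le\liminf\int_0^T\chi\,\frac{H_N}{\beta N}\,dt .
\]
Since $G''$ is bounded, $\int\chi\,\phi_t(g;u)$ is continuous in $g\in L^2(Q_T)^2$,
and this space contains the maximiser $(\tau(r),p)$. So the maximum on the left
increases to $\int\chi\,\cI_t(u)$ as $n\to\infty$, and monotone convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
At local equilibrium the $u_i(0)$ are independent, with means $u^0_{N,i}$ and
bounded variances. Hence $\pi=u^0dx$ almost surely under $\Q$. Also
\[
\frac{H_N(0)}{\beta N}=\frac1N\sum_i\cI_0(u^0_{N,i})\longrightarrow
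\int_0^1\cI_0(u^0)\,dx .
\]
Since $\ell=\beta^{-1}G'$, \eqref{eq:balance} implies
\[
\frac{H_N(t)}{\beta N}\le\frac{H_N(0)}{\beta N}
-\E\int_0^t\tb'(s)\,\frac1N\sum_ir_i(s)\,ds+\frac{G(\tb(t))-G(\tb(0))}\beta .
\]
Integrate against $\chi(t)\,dt$. The random term becomes a continuous linear
function of $\zeta_N$ with bounded second moment, so its expectation converges.
Insert the result in Lemma \ref{lem:lower}. The terms containing $G$ cancel, and
what remains is
\[
\E^\Q\int_{Q_T}\chi(t)\big[\cF(u)-\cF(u^0)\big]dx\,dt
\le\E^\Q\int_0^T\chi(t)\,W(t)\,dt .
\]
All terms are integrable, because Lemma \ref{lem:lower} and \eqref{eq:apriori} give
$\E^\Q\int_{Q_T}|u|^2<\infty$. The choice $\chi=1$ is the integrated inequality.
Since $\chi\ge0$ is arbitrary, \eqref{eq:clausius} also holds for almost every $t$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The microscopic estimate}

For $r,m\in\R$ define
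\[
h(r,m)=\beta\int_0^\infty(r-m+s)\,e^{-\beta\Psi}\,ds,\qquad
\Psi=V(r+s)-V(r)-\tau(m)s .
\]
This is $\beta$ times the Stein kernel of the law of $r$ under
$\lambda_{\tau(m),0}$. Substituting $y=r+s$ and differentiating in $r$, we find
\begin{equation}\label{eq:stein}
\big(V'(r)-\tau(m)\big)h-\beta^{-1}\partial_rh=r-m .
\end{equation}
Bounds of the following kind are familiar for uniformly log-concave measures
\cite{Saumard}.

\begin{lem}\label{lem:stein}
On $\R^2$ we have $C^{-1}\le h\le C$ and $|\partial_rh|+|\partial_mh|\le C$.
\end{lem}

\begin{proof}
The integral defining $h$ vanishes if it is extended to all $s\in\R$. Hence $h$ is
unchanged when $(V,r,m)$ is replaced by $(V(-\,\cdot),-r,-m)$, and we may assume
$r\ge m$. Put $\varsigma=(r-m)s+s^2/2$, so that $d\varsigma=(r-m+s)\,ds$ and
$s\le\sqrt{2\varsigma}$. By \eqref{eq:tau},
$\Psi=\int_0^s[V'(r+y)-V'(m)]\,dy+O(s)$, and therefore
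\[
\tfrac12c_1\varsigma-C\le\Psi\le2c_2\varsigma+C .
\]
This bounds $h=\beta\int_0^\infty e^{-\beta\Psi}d\varsigma$ from above and below.
Since $|\partial_r\Psi|$ and $|\partial_m\Psi|$ are at most $c_2s$, both
derivatives of $h$ are bounded by
\[
\beta\int_0^\infty e^{-\beta\Psi}ds
+\beta^2c_2\int_0^\infty s\,e^{-\beta\Psi}d\varsigma\le C.\qedhere
\]
\end{proof}

For an interval $\Lambda\subset\{1,\dots,N\}$ set
\[
\cD_\Lambda(t)=\sum_{j,\,j+1\in\Lambda}
\int\big[(D_j\log f_t)^2+(\tilde D_j\log f_t)^2\big]f_t\,d\lambda_t^N .
\]

\begin{prop}[Block estimate]\label{prop:block}
Let $\Lambda$ have $l$ sites. Let $k_i\ge0$ and $\alpha_i$, $i\in\Lambda$, be
numbers with $\sum k_i=1$ and $k_i,|\alpha_i|\le C_0/l$, and put
$(\hat r,\hat p)=\sum k_iu_i$. If $Y$ is one of the three sums \eqref{eq:three},
then for almost every $t$
\[
\E\,Y(t)^2\le C\big(l^{-1}+l\,\cD_\Lambda(t)\big),
\]
where $C$ depends only on $C_0,\beta,c_1,c_2$.
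\end{prop}

\begin{proof}
Fix a time at which $\cD_N(t)<\infty$. For a $C^1$ vector field
$X=(X_i)_{i\in\Lambda}$ with $\sum X_i=0$, let
\[
\delta X=\sum_i\big(V_i'X_i-\beta^{-1}\partial_{r_i}X_i\big).
\]
Because $\sum X_i=0$, we may subtract either $\tb(t)$ or $\tau(\hat r)$ from all
the $V_i'$ in this formula. Subtract $\tb(t)$, integrate by parts under
$\lambda^N_t$, and then sum by parts:
\begin{equation}\label{eq:ibp}
\beta\,\E[\delta X]=\E\sum_iX_i\,\partial_{r_i}\log f_t
=-\E\sum_{j,\,j+1\in\Lambda}\Big(\sum_{i\le j}X_i\Big)\tilde D_j\log f_t .
\end{equation}
This is valid whenever $X$ and its gradient grow at most linearly, since the law
has finite second moment and Fisher information.

Let $e(r,m)=1$ if $Y=\sum\alpha_i(V_i'-\tau(\hat r))$, and let $e=h$ if
$Y=\sum\alpha_i(r_i-\hat r)$. Write $e_i=e(r_i,\hat r)$ and $h_i=h(r_i,\hat r)$. By
\eqref{eq:stein}, in both cases
\begin{align*}
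\sum_i\alpha_i\big[(V_i'-\tau(\hat r))e_i-\beta^{-1}(\partial_re)(r_i,\hat r)\big]
&=Y,\\
\sum_ik_i\big[(V_i'-\tau(\hat r))h_i-\beta^{-1}(\partial_rh)(r_i,\hat r)\big]
&=\sum_ik_i(r_i-\hat r)=0 .
\end{align*}
The second identity lets us correct the field $\alpha_ie_i$ so that its sum
vanishes. Take
\[
X_i=\alpha_ie_i-\rho\,k_ih_i,\qquad\rho=\frac{\sum_j\alpha_je_j}{\sum_jk_jh_j}.
\]
By Lemma \ref{lem:stein} and \eqref{eq:tau}, uniformly in the configuration,
\[
|\rho|\le C,\qquad
|X_i|+|\partial_{r_i}\hat r|+|\partial_{r_i}\rho|+|\partial_{r_i}Y|\le C/l .
\]
In $\partial_{r_i}X_i$, the terms where the derivative falls on $\hat r$ or on
$\rho$ are thus $O(l^{-2})$. The two identities give $\delta X=Y+O(1/l)$, and so
\[
\delta(YX)=Y\,\delta X-\beta^{-1}\sum_iX_i\,\partial_{r_i}Y
=Y^2+O\big((1+|Y|)/l\big).
\]
Apply \eqref{eq:ibp} to the field $YX$. The partial sums of $X$ are bounded, so the
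Cauchy--Schwarz inequality yields
\[
\E\,Y^2\le\frac Cl\big(1+\E|Y|\big)
+C\big(\E\,Y^2\big)^{1/2}\big(l\,\cD_\Lambda(t)\big)^{1/2}.
\]
Since $\E\,Y^2<\infty$, the claim follows. For $Y=\sum\alpha_i(p_i-\hat p)$, run the
same argument in the variables $p_i$ with the potential $p^2/2$, for which
$\tau(m)=m$ and $h=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, A version of the fundamental theorem for Young measures,
in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Physics
344, Springer, 1989, 207--215.

\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M. R\"ockner and S.~V. Shaposhnikov,
\emph{Fokker--Planck--Kolmogorov Equations}, AMS, 2015.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, Cambridge University Press, 1992.

\bibitem{DiPerna} R.~J. DiPerna, Convergence of approximate solutions to
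conservation laws, \emph{Arch. Rational Mech. Anal.} 82 (1983), 27--70.

\bibitem{Evans} L.~C. Evans, \emph{Weak Convergence Methods for Nonlinear Partial
Differential Equations}, CBMS 74, AMS, 1990.

\bibitem{Follmer} H. F\"ollmer, Time reversal on Wiener space, in \emph{Stochastic
Processes -- Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986,
119--129.

\bibitem{Fritz} J. Fritz, Microscopic theory of isothermal elastodynamics,
\emph{Arch. Ration. Mech. Anal.} 201 (2011), 209--249.

\bibitem{FT} J. Fritz and B. T\'oth, Derivation of the Leroux system as the
hydrodynamic limit of a two-component lattice gas, \emph{Comm. Math. Phys.} 249
(2004), 1--27.

\bibitem{Gripenberg} G. Gripenberg, Compensated compactness and one-dimensional
elastodynamics, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 22 (1995),
227--240.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle
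Systems}, Springer, 1999.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary
value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.}
65 (1986), 149--192.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic
Sobolev and transport inequalities, \emph{Geom. Funct. Anal.} 25 (2015), 256--306.

\bibitem{Lin} P. Lin, Young measures and an application of compensated compactness
to one-dimensional nonlinear elastodynamics, \emph{Trans. Amer. Math. Soc.} 329
(1992), 377--413.

\bibitem{MO18} S. Marchesani and S. Olla, Hydrodynamic limit for an anharmonic
chain under boundary tension, arXiv:1802.01965 (2018).

\bibitem{MO} S. Marchesani and S. Olla, Hydrodynamic limits and Clausius inequality
for isothermal non-linear elastodynamics with boundary tension, arXiv:1911.13167
(2019).

\bibitem{PT} B. Perthame and A.~E. Tzavaras, Kinetic formulation for systems of two
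conservation laws and elastodynamics, \emph{Arch. Ration. Mech. Anal.} 155 (2000),
1--48.

\bibitem{Saumard} A. Saumard, Weighted Poincar\'e inequalities, concentration
inequalities and tail bounds related to Stein kernels in dimension one,
arXiv:1804.03926 (2018).

\bibitem{Serre} D. Serre, La compacit\'e par compensation pour les syst\`emes
hyperboliques non lin\'eaires de deux \'equations \`a une dimension d'espace,
\emph{J. Math. Pures Appl.} 65 (1986), 423--468.

\bibitem{Shearer} J.~W. Shearer, Global existence and compactness in $L^p$ for the
quasi-linear wave equation, \emph{Comm. Partial Differential Equations} 19 (1994),
1829--1877.

\bibitem{Talamini} L. Talamini, Strong traces for solutions of $2\times2$ nonlinear
hyperbolic systems, arXiv:2606.23497 (2026).

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial
differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt
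Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\end{thebibliography}
\end{document}
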